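\documentclass[reqno,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{Random interpolation in bounded symmetric domains and spectrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a random sequence in a bounded symmetric domain is interpolating for the bounded holomorphic functions. A Poisson process with arbitrary non-atomic intensity is almost surely interpolating if and only if it is almost surely separated, and the same is true in every domain defined by a linear matrix inequality. For random sequences with prescribed radii we obtain an explicit $0-1$ law. The main step is deterministic: $N$ separated points can be split into $O(N^\gamma)$ uniformly interpolating sets for some $\gamma<1/2$, and no exponent below $1/2$ works in all ranks.
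\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a domain in $\bC^d$ and let $H^\infty(\Omega)$ be the algebra of bounded holomorphic functions on it. A finite or infinite sequence $\Lambda$ in $\Omega$ is called \emph{interpolating} if for each bounded family $(a_\lambda)_{\lambda\in\Lambda}$ some $f\in H^\infty(\Omega)$ satisfies $f(\lambda)=a_\lambda$ on $\Lambda$. The infimum of the constants $M$ for which $f$ can always be found with $\|f\|_\infty\le M\sup|a_\lambda|$ is the \emph{interpolation constant}. It is finite by the open mapping theorem. Put
\[
\rho(z,w)=\rho_\Omega(z,w)=\sup\{|f(w)|:\ \|f\|_\infty\le1,\ f(z)=0\}.
\]
A sequence is \emph{$\delta$-separated} if $\rho\ge\delta$ for any two of its terms, and \emph{separated} if this holds for some $\delta>0$. Every interpolating sequence is separated.

In the unit disc, Carleson \cite{Car} showed that $\Lambda$ is interpolating exactly when
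\[
\inf_{\lambda\in\Lambda}\prod_{\mu\ne\lambda}\rho(\lambda,\mu)>0 .
\]
In the ball \cite{Ber} and in the polydisc \cite{BCL} this condition is sufficient but not necessary, and no geometric description of interpolating sequences is known.

Random sequences behave more simply. Cochran \cite{Coc} and Rudowicz \cite{Rud} proved that a sequence in the disc with prescribed radii and independent uniform arguments is almost surely interpolating as soon as it is almost surely separated. Hartmann and Massaneda \cite{HM} proved the same for Poisson processes with arbitrary intensity. The result of Cochran and Rudowicz is also an ingredient of the $0-1$ law found by Hartmann and Lamberti \cite{HL} for de Branges--Rovnyak spaces with rational symbol. All these arguments pass through Carleson's theorem. In several variables, sequences with prescribed radii were studied in \cite{Mas,DWW,CDL}, where the laws for separation and for the Carleson measure condition are obtained in the ball and the polydisc. For interpolation in the polydisc, Dayan, Wick and Wu \cite{DWW} gave a necessary condition and a stronger sufficient one. We know of no earlier result on interpolation along Poisson processes in several variables, or along random sequences in irreducible domains of higher rank.

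We now describe the domains we work with. For a square matrix write $\re Z=(Z+Z^*)/2$ and $\im Z=(Z-Z^*)/2i$, and let
\[
\Pi=\{Z\in M_n(\bC):\ \re Z>0\}
\]
be the \emph{matrix half-plane}. The Cayley transform maps it onto the unit ball of $M_n(\bC)$. A \emph{spectrahedral domain of size $n$} is a non-empty set $\Omega=\Phi^{-1}(\Pi)$, where $\Phi:\bC^d\to M_n(\bC)$ is an injective complex affine map. Every non-empty bounded set defined by a linear matrix inequality
\[
A_0+\sum_{j=1}^d\big(A_j\re z_j+B_j\im z_j\big)>0,\qquad A_j,B_j\text{ Hermitian},
\]
is of this kind, with $\Phi(z)=A_0+\sum z_j(A_j-iB_j)$. Examples are balls, polydiscs, bounded convex polyhedra and \emph{all bounded symmetric domains} (see Section \ref{sec:sym}).

Our first result is deterministic.

\begin{thm}\label{thm:split}
For every $n$ there is an exponent $\gamma(n)<1/2$ with the following property. In a spectrahedral domain of size $n$, every $\delta$-separated set of $N$ points is the union of at most $CN^{\gamma(n)}$ sets with interpolation constant at most $C$, where $C$ depends only on $n$ and $\delta$. Any such exponent satisfies
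\[
\gamma(n)\ge\frac{n-1}{2n-1}.
\]
\end{thm}

The value $1/2$ is critical for random sequences, because about $\sqrt N$ points can be thrown into $N$ boxes before two of them collide. The strict inequality $\gamma(n)<1/2$ is what leads to the main theorem of the paper.

\begin{thm}\label{thm:poisson}
Let $\Omega$ be a spectrahedral domain, for instance a bounded symmetric domain, and let $\Lambda$ be a Poisson process in $\Omega$ with locally finite, non-atomic intensity $\nu$. Then
\[
\bP(\Lambda\text{ is interpolating})=\bP(\Lambda\text{ is separated})=
\begin{dcases}
1&\text{if }\iint_{\rho(z,w)<1/2}d\nu(z)\,d\nu(w)<\infty,\\
0&\text{otherwise.}
\end{dcases}
\]
\end{thm}

No symmetry or regularity of $\nu$ is assumed. The convergence half also holds for independent points and for determinantal processes (Proposition \ref{prop:dominated}).

We turn to prescribed radii. Let $\Omega$ be a bounded symmetric domain in its standard circled realization, and let $K$ be the identity component of its group of linear automorphisms. The $K$-orbit of a point is determined by its \emph{radii} $r_1,\dots,r_\ell\in[0,1)$, where $\ell$ is the rank; for matrices these are the singular values. We list them in non-increasing order within each irreducible factor. The dyadic shells of $\Omega$ are the non-empty sets
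\[
\Sigma_m=\{z\in\Omega:\ 1-2^{-m_j}\le r_j(z)<1-2^{-m_j-1},\ 1\le j\le\ell\},\qquad m\in\{0,1,\dots\}^\ell .
\]
If $\Omega$ is irreducible with characteristic multiplicities $a$ and $b$, set
\[
V_m=\prod_{j=1}^\ell 2^{m_j(1+b+a(\ell-j))}.
\]
In general $V_m$ is the product of these numbers over the irreducible factors. Fix non-zero points $x_j\in\Omega$, finitely many in each shell, and let $N_m$ be the number of them in $\Sigma_m$. The associated \emph{Steinhaus sequence} is $\Lambda=(g_jx_j)_j$, where the $g_j\in K$ are independent and Haar distributed.

\begin{thm}\label{thm:steinhaus}
For a Steinhaus sequence $\Lambda$ in a bounded symmetric domain,
\[
\bP(\Lambda\text{ is interpolating})=\bP(\Lambda\text{ is separated})=
\begin{dcases}
1&\text{if }\sum_m N_m^2/V_m<\infty,\\
0&\text{otherwise.}
\end{dcases}
\]
\end{thm}

In the ball of $p\times q$ matrices, $p\le q$, we have $V_m=\prod_j2^{m_j(p+q+1-2j)}$. In the polydisc $V_m=2^{|m|}$, and the series is the necessary condition of \cite{DWW}.

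\begin{rem}
The Hardy and Bergman spaces of a bounded symmetric domain have multiplier algebra $H^\infty(\Omega)$. A multiplier interpolating sequence is universal interpolating \cite[Chapter 2]{Seip}. A universal interpolating sequence for either space is separated, since the modulus of the normalized kernel is continuous and invariant under automorphisms. So the two laws above also govern universal interpolation in these spaces.
\end{rem}

Higher rank differs in an essential way from the polydisc. There, a Steinhaus sequence which is almost surely a finite union of separated sequences almost surely generates a Carleson measure \cite{CDL}. In the ball of $3\times3$ matrices, a Steinhaus sequence can be almost surely the union of two separated sequences without being a finite union of interpolating ones (Example \ref{ex:three}). The reason is that a boundary point can lie in the shadows of very many separated points at the same depth. We control such configurations by a version of the bush argument from the theory of Kakeya sets \cite{Bou}. It gives the exponent $1/2$, and a further argument lowers it. We do not know the best value of $\gamma(n)$, nor whether Theorem \ref{thm:poisson} holds in every bounded convex domain.

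\subsection{Notation}
The letter $C$ stands for constants that may change from line to line and depend only on $n$, unless other parameters are indicated. The relation $f\lesssim g$ means $f\le Cg$, and $f\simeq g$ means that it holds in both directions. Matrices carry the operator norm. The \emph{overlap} of a family of sets is the largest number of its members with a common point.

\section{Preliminaries}

\subsection{The matrix half-plane}
Every $x\in\Pi$ can be written uniquely as $x=T_xT_x^*+i\im x$, with $T_x$ lower triangular with positive diagonal. The map
\[
Z\mapsto Z_x:=T_x^{-1}(Z-i\im x)(T_x^*)^{-1}
\]
is an automorphism of $\Pi$ that sends $x$ to $I$, and
\begin{equation}\label{eq:cocycle}
Z+W^*=T_x(Z_x+W_x^*)T_x^*,\qquad Z,W\in\Pi .
\end{equation}
We identify a spectrahedral domain $\Omega$ with $\Phi(\Omega)$, the intersection of $\Pi$ with a complex affine subspace.

\begin{lem}\label{lem:metric}
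Let $x,y\in\Omega$ and $t=\|y_x-I\|$. Then $\frac{t}{4+t}\le\rho_\Pi(x,y)\le\rho_\Omega(x,y)\le t$.
\end{lem}

\begin{proof}
There is a unit vector $v$ with $|\langle (y_x-I)v,v\rangle|\ge t/2$. The function $f(Z)=\langle Z_xv,v\rangle$ has positive real part, and $(f-1)/(f+1)$ gives the first inequality. The second follows by restriction. If $0<t<1$, the disc $\{x+\zeta(y-x)/t:|\zeta|<1\}$ lies in $\Omega$, and the Schwarz lemma gives the third.
\end{proof}

For $L\ge2$ let $\Pi(L)=\{Z:\|Z\|\le L,\ \re Z\ge L^{-1}I\}$.

\begin{lem}\label{lem:count}
\begin{enumerate}
\item A $\delta$-separated subset of $\Pi(L)$ has at most $(CL^2/\delta)^{2n^2}$ points.
\item Let $r,\delta\in(0,1)$. A $\rho$-ball of radius $r$ in $\Pi$ contains at most $C(r,\delta)$ points of a $\delta$-separated set, and it can be split into $C(r,\delta)$ Borel sets of diameter less than $\delta$.
\end{enumerate}
\end{lem}

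\begin{proof}
For $x,y\in\Pi(L)$ we have $\rho(x,y)\le\|y_x-I\|\le L\|x-y\|$, so (i) follows by comparing Euclidean volumes. In (ii) we may take the centre to be $I$. Testing with the functions $\langle Zv,v\rangle$ shows that the ball lies in $\Pi(L)$ for $L=2(1+r)/(1-r)$, and we apply (i).
\end{proof}

Fix a maximal $\frac14$-separated set $\cN\subset\Pi$ and a Borel partition of $\Pi$ into \emph{cells} $Q_x\subset\{\rho(x,\cdot)<\frac14\}$, $x\in\cN$. Let $r\in(0,1)$. By Lemma \ref{lem:count}, each cell splits into boundedly many pieces of diameter less than $r$, and lies within distance $r$ of boundedly many cells. The Cauchy--Schwarz inequality then gives, for every positive measure $\nu$,
\begin{equation}\label{eq:cells}
\iint_{\rho(z,w)<r}d\nu(z)\,d\nu(w)\simeq\sum_{x\in\cN}\nu(Q_x)^2,
\end{equation}
with constants depending on $r$. By Lemma \ref{lem:metric} and \eqref{eq:cells}, neither separation nor the finiteness of the integral in Theorem \ref{thm:poisson} changes when $\rho_\Omega$ is replaced by $\rho_\Pi$. Bounded holomorphic functions on $\Pi$ restrict to $\Omega$. \emph{It is therefore enough to prove Theorems \ref{thm:split} and \ref{thm:poisson} for $\Omega=\Pi$.}

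For $X\in\Pi$ let $\Delta_k(X)$ be the determinant of the upper left $k\times k$ block $X^{(k)}$, which is invertible, and put $\Delta_0=1$. The \emph{pivots} of $X$ are $d_k(X)=\Delta_k(X)/\Delta_{k-1}(X)$. By Cramer's rule the vector $v=d_k(X)(X^{(k)})^{-1}e_k$ has last coordinate $1$, and $\langle X^{(k)}v,v\rangle=d_k(X)$. Hence
\begin{equation}\label{eq:pivot}
\re X\ge cI,\ c>0\quad\Longrightarrow\quad\re d_k(X)\ge c,\qquad 1\le k\le n .
\end{equation}

\subsection{Pluriharmonic measure}
For $x\in\Pi$ and $A\subset\Pi$ define
\[
\omega_x(A)=\inf\{u(x):\ u\ge0\text{ pluriharmonic on }\Pi,\ u\ge1\text{ on }A\}.
\]
This set function is monotone and finitely subadditive. More generally, if each point of $A$ lies in at least $J$ of the sets $A_1,\dots,A_l$, then adding majorants gives
\begin{equation}\label{eq:markov}
\omega_x(A)\le\frac1J\sum_i\omega_x(A_i).
\end{equation}
Since $\Pi$ is convex, each $u$ is the real part of a holomorphic function. In particular Harnack's inequality gives $\omega_y\le2\omega_x$ for $y\in Q_x$.

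\begin{lem}\label{lem:weak}
\begin{enumerate}
\item If $f$ is holomorphic on $\Pi$ with $\re f>0$, then for $t>0$
\[
\omega_x(\{|f|\ge t\})\le 2|f(x)|/t,\qquad \omega_x(\{|f|\le t\})\le 2t/|f(x)| .
\]
\item If $\omega_x(\Pi\setminus A)\le\eps$, with $\eps>0$, and $P>1$, then there is $\phi\in H^\infty(\Pi)$ with
\[
\|\phi\|_\infty\le1,\qquad|\phi|\le1/P\text{ on }\Pi\setminus A,\qquad 1-2\eps\log P\le\phi(x)\le1 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The function $u=2\re\frac f{f+t}$ is positive, is at least $1$ where $|f|\ge t$, and satisfies $u(x)\le2|f(x)|/t$. For the second bound replace $f$ by $1/f$.

(ii) Take $F$ holomorphic with $\re F\ge0$, $\re F\ge1$ off $A$ and $0\le F(x)\le2\eps$, and put $\phi=P^{-F}$.
\end{proof}

\subsection{Bounded symmetric domains}\label{sec:sym}
By Hermann's convexity theorem \cite[\S4]{Wolf}, the Harish-Chandra realization of a bounded symmetric domain is $\{z\in\mathfrak p^+:\|\operatorname{ad}(\re z)\|<1\}$. Here $\operatorname{ad}(\re z)$ is a self-adjoint operator that depends real-linearly on $z$. Thus the domain is spectrahedral.

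We use the distance $\beta=\operatorname{artanh}\rho$ and the invariant volume $\tau$. By homogeneity, balls of equal radius have equal finite volume. We need the following standard facts on polar coordinates \cite{Loos,FK}. Every point lies in the $K$-orbit of the point $\sum r_je_j$ of a fixed embedded polydisc. The functions $\operatorname{artanh}r_j$ are Lipschitz for $\beta$. In the irreducible case, the image of $\tau$ under the radii has density proportional to
\[
\prod_j r_j^{2b+1}(1-r_j^2)^{-2-b-a(\ell-1)}\prod_{i<j}(r_i^2-r_j^2)^a .
\]
These facts have three consequences, with constants depending on $\Omega$. First, $\Sigma_m=K\cdot C_m$ for sets $C_m$ of uniformly bounded diameter. Second, points at bounded distance lie in shells $\Sigma_m,\Sigma_{m'}$ with $|m-m'|\lesssim1$, and then $V_m\simeq V_{m'}$. Third, $\tau(\Sigma_m)\simeq V_m$. Indeed, on the shell we have $r_j\le 1$ and $r_i-r_j\lesssim2^{-m_j}$ for $i<j$, and both bounds are attained up to constants on a fixed fraction of the admissible radii.

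\begin{lem}\label{lem:orbit}
Let $x\in\Sigma_m$ and $\delta>0$. A maximal subset of $\Sigma_m$, or of the orbit $Kx$, with mutual $\beta$-distances greater than $\delta$ has $\simeq V_m$ points, with constants depending on $\Omega$ and $\delta$. If $g\in K$ is Haar distributed, then $\bP(\beta(gx,y)\le1)\lesssim1/V_m$ for every $y\in\Omega$.
\end{lem}

\begin{proof}
The balls of radius $\delta/2$ around the points of such a subset are disjoint and lie in a set of volume $\lesssim V_m$. The balls of some bounded radius around them cover $\Sigma_m$. This gives the first claim. Taking $\delta=4$, we find $\gtrsim V_m$ disjoint balls of radius $2$ centred on the orbit. All balls of radius $2$ centred on the orbit contain $gx$ with the same probability, and a ball of radius $1$ that meets the orbit lies in one of them.
\end{proof}

\subsection{Probability background}
We say that a point process $\Lambda$ is \emph{dominated} by a measure $\nu$ if, for every $q\ge1$ and every Borel function $F\ge0$,
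\[
\mathbb E\sum F(\lambda_1,\dots,\lambda_q)\le\int F\,d\nu^{\otimes q},
\]
where the sum runs over ordered $q$-tuples of different terms of $\Lambda$. A Poisson process is dominated by its intensity, and a sequence of independent points by the sum of their laws. By Hadamard's inequality, a determinantal process with positive semi-definite kernel is dominated by its intensity as well. Domination implies
\begin{equation}\label{eq:tail}
\bP(\#(\Lambda\cap U)\ge q)\le\nu(U)^q .
\end{equation}
To apply \eqref{eq:tail} to many sets at once we use the following bound.

\begin{thm}[Warren \cite{War}, Pollack and Roy \cite{PR}]\label{thm:signs}
Let $p_1,\dots,p_s$ be real polynomials of degree at most $D$ on $\mathbb R^l$, $D\ge1$. Then $(\operatorname{sign}p_i)_{i\le s}\in\{-1,0,1\}^s$ takes at most $(CDs)^l$ values, with an absolute constant $C$.
\end{thm}

\section{Interpolating sequences: proof of Theorem \ref{thm:split}}

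We begin with a criterion for interpolation that holds on any domain. The last step of its proof is Varopoulos' theorem on unions of interpolating sets \cite{Var}. We include the short argument.

\begin{lem}\label{lem:beurling}
Let $\Lambda$ be $\delta$-separated. Suppose that there are holomorphic functions $\psi_\lambda$ with $\psi_\lambda(\lambda)=1$ and $\sum_{\lambda\in\Lambda}|\psi_\lambda|\le M$. Then $\Lambda$ is interpolating, with a constant that depends only on $M$ and $\delta$.
\end{lem}

\begin{proof}
Call $(f_\lambda)_{\lambda\in E}$ a \emph{Beurling system} for $E$ if $f_\lambda(\mu)=\delta_{\lambda\mu}$ on $E$ and $\sum|f_\lambda|$ is bounded. It suffices to find one for $\Lambda$, with a bound depending only on $M$ and $\delta$.

Join $\lambda\neq\mu$ by an edge if $|\psi_\lambda(\mu)|$ or $|\psi_\mu(\lambda)|$ exceeds $1/(2M)$. For each $\mu$, at most $2M^2$ points $\lambda$ satisfy $|\psi_\lambda(\mu)|>1/(2M)$. So every finite subgraph has a vertex of degree at most $4M^2$. By induction and compactness, the graph can be properly coloured with at most $4M^2+1$ colours. On a colour class $E$,
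\[
\sum_{\lambda\in E\setminus\{\mu\}}|\psi_\lambda(\mu)|^2\le\tfrac12,\qquad\mu\in E .
\]
By the Neumann series, the matrix $(\psi_\lambda(\mu)^2)_{\mu,\lambda\in E}$ has an inverse $(c_{\kappa\lambda})$ with $\sum_\lambda|c_{\kappa\lambda}|\le2$. Then $f_\lambda=\sum_\kappa c_{\kappa\lambda}\psi_\kappa^2$ is a Beurling system for $E$ with bound $2M^2$.

Now let disjoint sets $E,F\subset\Lambda$ have Beurling systems $(f_\lambda)$ and $(g_\mu)$. Choose $b_{\lambda\mu}$ of norm at most $2/\delta$ with $b_{\lambda\mu}(\lambda)=0$ and $b_{\lambda\mu}(\mu)=1$. The functions
\[
f_\lambda\Big(1-\sum_{\mu\in F}g_\mu b_{\lambda\mu}\Big),\quad\lambda\in E,\qquad\qquad g_\mu\Big(1-\sum_{\lambda\in E}f_\lambda b_{\mu\lambda}\Big),\quad\mu\in F,
\]
form a Beurling system for $E\cup F$. We add the colour classes one at a time.
\end{proof}

In view of Lemma \ref{lem:weak}(ii), we look for sets $A_x$ with small overlap such that $\omega_x(\Pi\setminus A_x)$ is small. For $x,W\in\Pi$ and $L\ge2$, define the \emph{shadow} of $x$ and a subset of it by
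\begin{align*}
S_L(x)&=\{Z\in\Pi:\ \|Z_x\|\le L\},\\
B_L(x,W)&=\{Z\in S_L(x):\ |d_k(Z_x+W_x^*)|\ge1/L\text{ for }1\le k\le n\}.
\end{align*}

\begin{lem}\label{lem:shadow}
We have $\omega_x(\Pi\setminus S_L(x))\le\omega_x(\Pi\setminus B_L(x,W))\le C/L$.
\end{lem}

\begin{proof}
By polarization, $\|Z_x\|\le C\max_v|\langle Z_xv,v\rangle|$, where $v$ runs over a fixed finite set of unit vectors. The functions $\langle Z_xv,v\rangle$ have positive real part and equal $1$ at $x$. By \eqref{eq:pivot}, the functions $d_k(Z_x+W_x^*)$ have positive real part and modulus at least $1$ at $x$. Apply Lemma \ref{lem:weak}(i) to each of these functions.
\end{proof}

The next lemma plays the role of the fact that two points determine a line.

\begin{lem}\label{lem:bush}
There is $\alpha=\alpha(n)\ge1$ with the following property. Let $L\ge2$, let $E$ be $\frac14$-separated, and suppose that $W\in S_L(x)$ for all $x\in E$. Then the family $(B_L(x,W))_{x\in E}$ has overlap at most $L^\alpha$.
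\end{lem}

\begin{proof}
Each $X\in\Pi$ has a unique factorization $X=\mathcal LD\,\mathcal U$, where $\mathcal L$ and $\mathcal U$ are lower and upper triangular with unit diagonal and $D=\operatorname{diag}(d_k(X))$. Put $\Gamma(X)=\mathcal L|D|^{1/2}$. By uniqueness,
\begin{equation}\label{eq:equiv}
\Gamma(UXU^*)=U\,\Gamma(X)
\end{equation}
whenever $U$ is lower triangular with positive diagonal. The entries of $\mathcal L$ and $D$ are minors of $X$ divided by the $\Delta_k(X)$. So if $\|X\|\le2L$ and $|d_k(X)|\ge1/L$ for all $k$, then $\Gamma(X)$ and $\Gamma(X)^{-1}$ have norm at most $L^C$.

Let $x,y\in E$ and $Z\in B_L(x,W)\cap B_L(y,W)$. The last bound applies to both $Z_x+W_x^*$ and $Z_y+W_y^*$. Put $U=T_x^{-1}T_y$. By \eqref{eq:cocycle} we have $Z_x+W_x^*=U(Z_y+W_y^*)U^*$, so \eqref{eq:equiv} gives
\[
U=\Gamma(Z_x+W_x^*)\,\Gamma(Z_y+W_y^*)^{-1}.
\]
Thus $U$ and $U^{-1}$ have norm at most $L^C$. Since
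\[
\re y_x=UU^*,\qquad y_x=Z_x+U(I-Z_y)U^*,
\]
we get $y_x\in\Pi(L^C)$. For fixed $x$ the points $y_x$ are $\frac14$-separated, and Lemma \ref{lem:count}(i) bounds their number by a power of $L$.
\end{proof}

We shall use the following procedure several times. Let $E$ be finite and $\frac14$-separated, $L\ge2$ and $m>0$. As long as some $W\in\Pi$ lies in $S_L(x)$ for at least $m$ of the points $x$ not yet removed, remove all these points. They form a \emph{bush} with \emph{centre} $W$. We call this the \emph{$(L,m)$-extraction}. It produces at most $\#E/m$ bushes, and the shadows $S_L(x)$ of the remaining points have overlap less than $m$.

\begin{lem}\label{lem:sqrt}
Let $E$ be finite and $\frac14$-separated, and $L\ge2$. For $x\in E$ one can choose $A_x$, equal either to $S_L(x)$ or to some $B_L(x,W)$, so that $(A_x)_{x\in E}$ has overlap at most $2L^\alpha(\#E)^{1/2}$.
\end{lem}

\begin{proof}
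Perform the $(L,(\#E)^{1/2})$-extraction. Take $A_x=B_L(x,W)$ if $x$ belongs to a bush with centre $W$, and $A_x=S_L(x)$ otherwise. Then use Lemma \ref{lem:bush}.
\end{proof}

To go below the square root we must show that different bushes rarely meet. Put
\[
h(x)=(\det\re x)^{1/n},\qquad s(Z,W)=|\det(Z+W^*)|^{1/n}.
\]
We call $h(x)$ the \emph{height} of $x$.

\begin{lem}\label{lem:size}
Let $x,W\in\Pi$.
\begin{enumerate}
\item $s(x,W)\ge h(x)$ and $\|W_x\|\le1+\big(s(x,W)/h(x)\big)^n$.
\item If $Z,W\in S_L(x)$, then $s(Z,W)\le2Lh(x)$.
\item $\omega_x(\{Z:s(Z,W)\le t\})\le2t/s(x,W)$ for $t>0$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:cocycle}, $s(Z,W)=h(x)|\det(Z_x+W_x^*)|^{1/n}$. This gives (ii). It also gives (i), because all singular values of $I+W_x^*$ are at least $1$. For (iii), apply Lemma \ref{lem:weak}(i) to $\prod_kd_k(Z+W^*)^{1/n}$. With principal branches, this function has positive real part and modulus $s(Z,W)$.
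\end{proof}

\begin{prop}\label{prop:main}
There are $\eta\in(0,\frac12)$ and $N_0$, depending only on $n$, with the following property. If $N\ge N_0$ and $E\subset\Pi$ is a $\frac14$-separated set with at most $N$ points, then there are sets $A_x\subset\Pi$, $x\in E$, such that:
\begin{enumerate}
\item $\omega_x(\Pi\setminus A_x)\le N^{-\eta}$ for all $x\in E$;
\item the family $(A_x)_{x\in E}$ has overlap at most $N^{1/2-\eta}$;
\item for $Z\in\Pi$, the set $\{x\in E:Z\in A_x\}$ is determined by the signs at $Z$ of a fixed family of at most $CN$ real polynomials of degree at most $C$.
\end{enumerate}
\end{prop}

\begin{proof}
Set
\[
\kappa=\frac1{5n(\alpha+1)(\alpha+6)},\qquad L=N^\kappa,\qquad t=L^{\alpha+6},\qquad R=2t^n .
\]
Throughout, $N$ is large. In particular $R^{\alpha+1}\le N^{1/4}$. In Steps 1--4 we assume that all heights in $E$ lie in one interval $[H,2H)$. After a dilation, $H=1$.

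\smallskip
\emph{Step 1. Very large bushes.} Perform the $(R,N/R)$-extraction on $E$. For a point $x$ in a bush with centre $W$, put $A_x=B_R(x,W)$. There are at most $R$ bushes, so these sets have overlap at most $R^{\alpha+1}\le N^{1/4}$.

Let $E_1$ be the set of remaining points, and let $W\in\Pi$ be arbitrary. Fewer than $N/R$ points $x\in E_1$ satisfy $W\in S_R(x)$, and for these $s(x,W)\ge1$. For the others $s(x,W)>t$, by Lemma \ref{lem:size}(i). Hence
\begin{equation}\label{eq:spread}
\sum_{x\in E_1}\frac1{s(x,W)}\le\frac NR+\frac Nt\le\frac{2N}t,\qquad W\in\Pi .
\end{equation}

\smallskip
\emph{Step 2. Points outside bushes.} Perform the $(L,N^{1/2}/L)$-extraction on $E_1$. For the points that remain, put $A_x=S_L(x)$. These sets have overlap at most $N^{1/2}/L$. Let $E_2$ be the union of the bushes removed in this step, and let $W_1,\dots,W_J$ be their centres, so that $J\le LN^{1/2}$.

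\smallskip
\emph{Step 3. Removing the region where many bushes meet.} Put $J'=N^{1/2}L^{-\alpha-1}$ and
\[
G=\big\{Z\in\Pi:\ s(Z,W_j)\le4L\text{ for at least }J'\text{ indices }j\big\}.
\]
By \eqref{eq:markov}, Lemma \ref{lem:size}(iii) and \eqref{eq:spread},
\[
\sum_{x\in E_2}\omega_x(G)\le\frac{8L}{J'}\sum_{j=1}^J\sum_{x\in E_2}\frac1{s(x,W_j)}\le\frac{16\,LJN}{J't}\le\frac{16N}{L^3}.
\]
So the set $E_3=\{x\in E_2:\omega_x(G)>1/L\}$ has at most $16N/L^2\le N/L$ points.

For $x\in E_2\setminus E_3$ in the bush with centre $W_j$, put $A_x=B_L(x,W_j)\setminus G$. Then $\omega_x(\Pi\setminus A_x)\le C/L$. If $Z\in A_x$, then both $Z$ and $W_j$ lie in $S_L(x)$, and Lemma \ref{lem:size}(ii) gives $s(Z,W_j)\le4L$. As $Z\notin G$, a given $Z$ is covered by sets from fewer than $J'$ bushes. By Lemma \ref{lem:bush}, the sets defined in this step have overlap at most $J'L^\alpha=N^{1/2}/L$.

\smallskip
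\emph{Step 4. The exceptional points.} Apply Lemma \ref{lem:sqrt} to $E_3$ with $L^{1/(4\alpha)}$ in place of $L$. The resulting sets have overlap at most $2L^{1/4}(N/L)^{1/2}=2N^{1/2}L^{-1/4}$.

We have now defined $A_x\subset S_N(x)$ for all $x\in E$. By Lemma \ref{lem:shadow} and the bounds above,
\begin{equation}\label{eq:onelevel}
\omega_x(\Pi\setminus A_x)\le CL^{-1/(4\alpha)},\qquad\text{and the overlap is at most }5N^{1/2}L^{-1/4}.
\end{equation}

\smallskip
\emph{Step 5. Arbitrary heights.} For general $E$, apply Steps 1--4 with the same $N$ to each level $\{x\in E:2^i\le h(x)<2^{i+1}\}$, $i\in\mathbb Z$. Then remove from $A_x$ every shadow $S_N(y)$ with $y\in E$ and $h(y)\le N^{-4}h(x)$. Since $y\in S_N(y)$, Lemma \ref{lem:size} shows that $s(\cdot,y)\le2Nh(y)$ on $S_N(y)$, and therefore
\[
\omega_x(S_N(y))\le\frac{4Nh(y)}{s(x,y)}\le\frac{4Nh(y)}{h(x)}\le4N^{-3}.
\]
So the removal increases $\omega_x(\Pi\setminus A_x)$ by at most $4N^{-2}$. After it, $A_x\cap A_y\neq\emptyset$ forces $N^{-4}<h(y)/h(x)<N^4$. Each $Z$ is thus covered by sets from at most $C\log N$ levels. Together with \eqref{eq:onelevel}, this gives (i) and (ii) for $\eta=\kappa/(8\alpha)$.

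It remains to check (iii). Every $A_x$ is a Boolean combination of sets from one list of at most $CN$ conditions on $Z$. Each condition has one of the forms
\[
\|Z_y\|\le c,\qquad |\Delta_k(Z_y+W_y^*)|\ge c\,|\Delta_{k-1}(Z_y+W_y^*)|,\qquad|\det(Z+W^*)|\le c .
\]
The first is decided by the signs of the principal minors of $c^2I-Z_y^*Z_y$. The other two become polynomial inequalities after squaring.
\end{proof}

For the lower bound in Theorem \ref{thm:split} we need a classical necessary condition.

\begin{lem}\label{lem:nec}
If a set $E$ in the unit ball of $M_n(\bC)$ has interpolation constant less than $M$, then $\sum_{\lambda\in E}\det(I-\lambda\lambda^*)^n\le M^2$.
\end{lem}

\begin{proof}
We may assume that $E$ is finite. For each choice of signs $\sigma\in\{\pm1\}^E$, take $f_\sigma$ of norm at most $M$ with $f_\sigma(\lambda)=\sigma_\lambda$. Let $F_\lambda$ be the average of $\sigma_\lambda f_\sigma$ over $\sigma$. Then $F_\lambda(\lambda)=1$, and $\sum|F_\lambda|^2\le M^2$ by Bessel's inequality. The Hardy space of the matrix ball, normed by Haar measure on the unitary group, has reproducing kernel $\det(I-ZW^*)^{-n}$ \cite{FK}. Hence $\det(I-\lambda\lambda^*)^n\le\|F_\lambda\|_{H^2}^2$, and we sum over $\lambda$.
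\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
By Lemma \ref{lem:count}(ii), a $\delta$-separated set is a union of $C(\delta)$ sets that are $\frac14$-separated. So let $E$ be $\frac14$-separated with at most $N$ points. We may assume that $N$ is large.

Take the sets $A_x$ from Proposition \ref{prop:main}. By Theorem \ref{thm:signs}, there are at most $N^C$ different sets $\{x:Z\in A_x\}$, and each has at most $N^{1/2-\eta}$ elements. Colour the points of $E$ independently and uniformly with $\lceil N^{1/2-\eta/2}\rceil$ colours. One of these sets contains $q$ points of a given colour with probability at most $N^{-q\eta/2}$. If $q=q(n)$ is large, a union bound gives a colouring in which the sets $A_x$ of each colour have overlap less than $q$. Lemma \ref{lem:weak}(ii) with $P=N$ gives functions $\phi_x$ with $\phi_x(x)\ge\frac12$ and $\sum|\phi_x|\le q+1$, the sum being taken over one colour. By Lemma \ref{lem:beurling}, each colour class has interpolation constant at most $C$. So we can take $\gamma(n)=(1-\eta)/2$.

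For the last assertion, replace $\Pi$ by the unit ball of $M_n(\bC)$ and let $m=(k,0,\dots,0)$. By Lemma \ref{lem:orbit}, the shell $\Sigma_m$ contains a $\frac12$-separated set of $N\simeq2^{(2n-1)k}$ points. On this shell $\det(I-\lambda\lambda^*)^n\simeq2^{-nk}$. By Lemma \ref{lem:nec}, a subset with bounded interpolation constant has $\lesssim2^{nk}$ points. Hence $\gtrsim2^{(n-1)k}\simeq N^{(n-1)/(2n-1)}$ subsets are needed.
\end{proof}

\section{Random interpolation: proof of Theorems \ref{thm:poisson} and \ref{thm:steinhaus}}

We shall split the random sequence into finite blocks and treat each block by Proposition \ref{prop:main}. A splitting into blocks of a similar kind is used for Gram matrices in \cite{CDL}. The next lemma joins the blocks. The exponential factor in its proof comes from Jones' interpolation formula \cite{Jon}.

\begin{lem}\label{lem:glue}
Let $\Lambda_1,\Lambda_2,\dots$ be finite subsets of $\Pi$, let $q\ge1$, and let $\eps_j\in(0,\frac12]$ be summable. Suppose that for $\lambda\in\Lambda_j$ there is $\phi_\lambda\in H^\infty(\Pi)$ with $\|\phi_\lambda\|_\infty\le1$ and
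\[
1-\eps_j\le\phi_\lambda(\lambda)\le1,\qquad\sum_{\mu\in\Lambda_j}|\phi_\mu|\le q,\qquad|\phi_\lambda|\le\tfrac12\text{ on }\bigcup_{i<j}\Lambda_i .
\]
Then there are holomorphic functions $\psi_\lambda$, $\lambda\in\bigcup_j\Lambda_j$, with $\psi_\lambda(\lambda)=1$ and $\sum|\psi_\lambda|$ bounded.
\end{lem}

\begin{proof}
For $\lambda\in\Lambda_j$ put
\[
v_\lambda=\frac{\eps_j}{1+\eps_j-\phi_\lambda},\qquad w_\lambda=v_\lambda\phi_\lambda=(1+\eps_j)v_\lambda-\eps_j .
\]
As $\re(1/v_\lambda)\ge1$, we have $|v_\lambda|\le1$ and $\re v_\lambda\ge|v_\lambda|^2$. Also $w_\lambda(\lambda)\ge\frac14$. Where $|\phi_\lambda|\ge\frac12$, we get $\re w_\lambda\ge|w_\lambda|^2-2\eps_j|\phi_\lambda|$. Where $|\phi_\lambda|\le\frac12$, we have $|w_\lambda|\le2\eps_j|\phi_\lambda|$. In both cases
\[
\re w_\lambda\ge|w_\lambda|^2-4\eps_j|\phi_\lambda| .
\]
So the function $u_j=4q\eps_j+\sum_{\lambda\in\Lambda_j}w_\lambda$ satisfies
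\[
\re u_j\ge\sigma_j:=\sum_{\lambda\in\Lambda_j}|w_\lambda|^2,\qquad|u_j|\le3q\text{ on }\Pi,\qquad|u_j|\le6q\eps_j\text{ on }\bigcup_{i<j}\Lambda_i .
\]
The series $\sum u_j$ has terms with non-negative real part and converges absolutely at any point of $\bigcup\Lambda_i$. By the Schwarz--Pick lemma it converges locally uniformly. Define
\[
\tilde\psi_\lambda=w_\lambda^2\exp\Big(-\sum_{i\ge j}u_i\Big),\qquad\lambda\in\Lambda_j .
\]
Then $|\tilde\psi_\lambda(\lambda)|\ge\frac1{16}\exp(-3q-6q\sum\eps_i)$. Since $\sigma e^{-\sigma}\le1-e^{-\sigma}$,
\[
\sum_\lambda|\tilde\psi_\lambda|\le\sum_j\sigma_je^{-\sum_{i\ge j}\sigma_i}\le\sum_j\Big(e^{-\sum_{i>j}\sigma_i}-e^{-\sum_{i\ge j}\sigma_i}\Big)\le1 .
\]
We take $\psi_\lambda=\tilde\psi_\lambda/\tilde\psi_\lambda(\lambda)$.
\end{proof}

\begin{prop}\label{prop:dominated}
Let $\Lambda$ be a point process in a spectrahedral domain, dominated by a locally finite, non-atomic measure $\nu$ with $\iint_{\rho<1/2}d\nu\,d\nu<\infty$. Then $\Lambda$ is almost surely interpolating.
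\end{prop}

\begin{proof}
As before, we may work in $\Pi$. Almost surely only finitely many pairs of terms are at distance less than $\frac12$, and no two terms coincide. So $\Lambda$ is almost surely separated, and it remains to find the functions required in Lemma \ref{lem:beurling}.

By \eqref{eq:cells}, $\sum_x\nu(Q_x)^2<\infty$. Hence the set
\[
E_k=\{x\in\cN:\ 2^{-k-1}<\nu(Q_x)\le2^{-k}\}
\]
has at most $4^k$ points for large $k$. Apply Proposition \ref{prop:main} to $E_k$ with $N=4^k$, and write $A_\lambda=A_x$ for $\lambda\in Q_x$. For $j\ge j_1$, where $j_1$ is large, put
\[
M_j=2^{2^j},\qquad U_j=\bigcup_{2^j\le k<2^{j+1}}\ \bigcup_{x\in E_k}Q_x,\qquad\Lambda_j=\Lambda\cap U_j .
\]
The complement of $\bigcup_jU_j$ has finite $\nu$-measure, so it almost surely contains finitely many terms of $\Lambda$. Since $\sum_{x\in E_k}\nu(Q_x)\le2^k$,
\begin{equation}\label{eq:mass}
\nu(U_{j_1}\cup\dots\cup U_j)\le M_j^2 .
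\end{equation}
For $Z\in\Pi$ let $U_j(Z)=\{\lambda\in U_j:Z\in A_\lambda\}$. Proposition \ref{prop:main}(ii) gives
\begin{equation}\label{eq:mean}
\nu(U_j(Z))\le\sum_{k\ge2^j}2^{-k}\,4^{k(1/2-\eta)}\le M_j^{-\eta}.
\end{equation}
This is the point where an exponent below $1/2$ is needed. By Proposition \ref{prop:main}(iii), the set $U_j(Z)$ is determined by the signs of at most $CM_j^4$ polynomials of bounded degree. By Theorem \ref{thm:signs}, there are at most $M_j^{C_0}$ such sets, with $C_0=C_0(n)$.

Fix integers $q\ge(C_0+1)/\eta$ and $j_0$ with $2^{1-j_0}\le\eta/2$. We claim that almost surely, for all large $j$:
\begin{enumerate}[label=(\alph*)]
\item $\#\Lambda_j\le M_j^3$;
\item the family $(A_\lambda)_{\lambda\in\Lambda_j}$ has overlap less than $q$;
\item if $j_1\le i\le j-j_0$, then no point of $\Lambda_i$ lies in $\bigcup_{\lambda\in\Lambda_j}A_\lambda$.
\end{enumerate}
By \eqref{eq:mass} and Markov's inequality, (a) fails with probability at most $1/M_j$. By \eqref{eq:tail} and \eqref{eq:mean}, (b) fails with probability at most $M_j^{C_0-\eta q}\le1/M_j$. By domination, \eqref{eq:mass} and \eqref{eq:mean}, the expected number of pairs that violate (c) is at most
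\[
\int_{U_{j_1}\cup\dots\cup U_{j-j_0}}\nu(U_j(Z))\,d\nu(Z)\le M_{j-j_0}^2M_j^{-\eta}\le M_j^{-\eta/2}.
\]
The claim follows from the Borel--Cantelli lemma.

Fix an outcome for which the claim holds. For $\lambda\in\Lambda_j$, Proposition \ref{prop:main}(i) and Harnack's inequality give $\omega_\lambda(\Pi\setminus A_\lambda)\le2M_j^{-2\eta}$. Lemma \ref{lem:weak}(ii) with $P=M_j^3$ provides $\phi_\lambda$ of norm at most $1$ with
\[
|\phi_\lambda|\le M_j^{-3}\text{ off }A_\lambda,\qquad1-\eps_j\le\phi_\lambda(\lambda)\le1,\qquad\eps_j=12M_j^{-2\eta}\log M_j .
\]
For large $j$, (a) and (b) give $\sum_{\lambda\in\Lambda_j}|\phi_\lambda|\le q$, and (c) gives $|\phi_\lambda|\le\frac12$ on $\Lambda_i$ for $j_1\le i\le j-j_0$. So Lemma \ref{lem:glue} applies to the blocks $\Lambda_j$ with $j$ large in each residue class modulo $j_0$. For the finitely many terms left over we take $\psi_\lambda=1$. Altogether $\psi_\lambda(\lambda)=1$ for all $\lambda\in\Lambda$, and $\sum|\psi_\lambda|$ is bounded. Lemma \ref{lem:beurling} completes the proof.
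\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
The convergent case is Proposition \ref{prop:dominated}. Suppose that the integral diverges, so that $\sum\nu(Q_x)^2=\infty$. Given $\delta>0$, split each cell into at most $C(\delta)$ pieces $Q'$ of diameter less than $\delta$. Then $\sum\nu(Q')^2=\infty$. The events that $Q'$ contains at least two points of $\Lambda$ are independent, and their probabilities are $\gtrsim\min(1,\nu(Q')^2)$. By the Borel--Cantelli lemma, infinitely many of them occur. Letting $\delta\to0$ along a sequence, we see that $\Lambda$ is almost surely not separated, and hence not interpolating.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:steinhaus}]
The sequence is dominated by the sum $\nu$ of the laws of its terms. This measure is locally finite. It has no atoms, because $x_j\neq0$ and $K$ contains the rotations $z\mapsto e^{i\theta}z$. By Lemma \ref{lem:orbit},
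\[
\iint_{\rho<1/2}d\nu\,d\nu\lesssim\sum_{|m-m'|\lesssim1}\frac{N_mN_{m'}}{V_m}\lesssim\sum_m\frac{N_m^2}{V_m}.
\]
If the series converges, we conclude by Proposition \ref{prop:dominated}.

Suppose that it diverges, and fix $\delta>0$. The following argument goes back to Cochran \cite{Coc}, and its constants depend on $\delta$. By invariance of Haar measure, we may assume that each $x_j$ lies in one of the sets $C_m$. These sets have bounded diameter, so there is $c_m\in C_m$ within $\beta$-distance $\delta$ of $N_m'\gtrsim N_m$ of the points $x_j\in C_m$. For these $j$, the points $g_jc_m$ are independent and identically distributed on the orbit $Kc_m$. By Lemma \ref{lem:orbit}, this orbit splits into $V_m'\lesssim V_m$ Borel sets of diameter at most $2\delta$. By Maclaurin's inequality, the probability that the $N_m'$ points fall into different sets is largest when the sets are equally likely. It is therefore at most
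\[
\exp\Big(-\frac{N_m'(N_m'-1)}{2V_m'}\Big).
\]
Since $\sum1/V_m<\infty$, we have $\sum N_m'(N_m'-1)/V_m'=\infty$. Different shells are independent, so almost surely a collision occurs in some shell. It yields two terms of $\Lambda$ at $\beta$-distance at most $4\delta$. As $\delta$ is arbitrary, $\Lambda$ is almost surely not separated.
\end{proof}

We finish with the example announced in the introduction. It shows that Theorem \ref{thm:steinhaus} has no analogue for unions of two separated sequences in higher rank.

\begin{ex}\label{ex:three}
In the unit ball of $M_3(\bC)$, take a Steinhaus sequence with $8^k$ points in the shell $\Sigma_{(k,0,0)}$ for each $k\ge1$. Here $V_{(k,0,0)}=32^k$. By Lemma \ref{lem:orbit}, the expected number of triples of $\beta$-diameter at most $1$ is
\[
\lesssim\sum_k\frac{8^{3k}}{32^{2k}}=\sum_k2^{-k}<\infty .
\]
So almost surely the terms are distinct, and all but finitely many of them have at most one other term within $\beta$-distance $\frac12$. Thus $\Lambda$ is the union of two separated sequences. On the other hand,
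\[
\sum_{\lambda\in\Lambda}\det(I-\lambda\lambda^*)^3\simeq\sum_k8^k\,2^{-3k}=\infty .
\]
By Lemma \ref{lem:nec}, $\Lambda$ is never a finite union of interpolating sequences.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Ber} B. Berndtsson, \emph{Interpolating sequences for $H^\infty$ in the ball}, Indag. Math. \textbf{47} (1985), 1--10.

\bibitem{BCL} B. Berndtsson, S.-Y. A. Chang and K.-C. Lin, \emph{Interpolating sequences in the polydisc}, Trans. Amer. Math. Soc. \textbf{302} (1987), 161--169.

\bibitem{Bou} J. Bourgain, \emph{Besicovitch type maximal operators and applications to Fourier analysis}, Geom. Funct. Anal. \textbf{1} (1991), 147--187.

\bibitem{Car} L. Carleson, \emph{An interpolation problem for bounded analytic functions}, Amer. J. Math. \textbf{80} (1958), 921--930.

\bibitem{CDL} N. Chalmoukis, A. Dayan and G. Lamberti, \emph{Random Carleson sequences for the Hardy space on the polydisc and the unit ball}, arXiv:2402.13645.

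\bibitem{Coc} W. G. Cochran, \emph{Random Blaschke products}, Trans. Amer. Math. Soc. \textbf{322} (1990), 731--755.

\bibitem{DWW} A. Dayan, B. D. Wick and S. Wu, \emph{Random interpolating sequences in the polydisc and the unit ball}, arXiv:2012.05381.

\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Function spaces and reproducing kernels on bounded symmetric domains}, J. Funct. Anal. \textbf{88} (1990), 64--89.

\bibitem{HL} A. Hartmann and G. Lamberti, \emph{Interpolation and random interpolation in de Branges--Rovnyak spaces}, arXiv preprint, 2025.

\bibitem{HM} A. Hartmann and X. Massaneda, \emph{Inhomogeneous Poisson processes in the disk and interpolation}, arXiv:2207.10319.

\bibitem{Jon} P. W. Jones, \emph{$L^\infty$ estimates for the $\bar\partial$ problem in a half-plane}, Acta Math. \textbf{150} (1983), 137--152.

\bibitem{Loos} O. Loos, \emph{Bounded symmetric domains and Jordan pairs}, University of California, Irvine, 1977.

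\bibitem{Mas} X. Massaneda, \emph{Random sequences with prescribed radii in the unit ball}, Complex Variables Theory Appl. \textbf{31} (1996), 193--211.

\bibitem{PR} R. Pollack and M.-F. Roy, \emph{On the number of cells defined by a set of polynomials}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{316} (1993), 573--577.

\bibitem{Rud} R. Rudowicz, \emph{Random sequences interpolating with probability one}, Bull. London Math. Soc. \textbf{26} (1994), 160--164.

\bibitem{Seip} K. Seip, \emph{Interpolation and sampling in spaces of analytic functions}, University Lecture Series 33, Amer. Math. Soc., 2004.

\bibitem{Var} N. Th. Varopoulos, \emph{Sur la r\'eunion de deux ensembles d'interpolation d'une alg\`ebre uniforme}, C. R. Acad. Sci. Paris S\'er. A \textbf{272} (1971), 950--952.

\bibitem{War} H. E. Warren, \emph{Lower bounds for approximation by nonlinear manifolds}, Trans. Amer. Math. Soc. \textbf{133} (1968), 167--178.

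\bibitem{Wolf} J. A. Wolf, \emph{Fine structure of Hermitian symmetric spaces}, in: Symmetric Spaces, Marcel Dekker, 1972, 271--357.

\end{thebibliography}

\end{document}
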